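\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Geproci sets exist only in $\pp^3$]{In characteristic zero, non-degenerate geproci sets exist only in $\pp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set $Z\subset \pp^n$, $n\geq 3$, is called geproci if its projection from a general point to a hyperplane is a complete intersection. There are many non-degenerate examples in $\pp^3$, and in positive characteristic there are examples for every $n$. We prove that in characteristic $0$ there are none for any $n\geq 4$. More generally, a reduced, equidimensional, non-degenerate subscheme of codimension at least $4$ never has a complete intersection as its general projection. The proof follows the coefficients of the Cayley--Bacharach relation on the projected set as the center moves. Non-degeneracy forces the variance of their logarithmic derivatives to have a double pole, and the product in the Koszul homology of the complete intersection rules this out.
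\end{abstract}

\maketitle

\section{Introduction}

This paper settles the existence problem for finite sets in $\pp^n$, $n\geq 4$, whose general projection to a hyperplane is a complete intersection. Sets with this projection property are called \emph{geproci}. A set contained in a hyperplane is geproci exactly when it is a complete intersection there, so the problem concerns non-degenerate sets.

In $\pp^3$ the question was raised by F.~Polizzi, and D.~Panov observed that grids provide examples. Chiantini and Migliore \cite{CM} began the systematic study of the property, and the appendix to their paper produced the first examples that are not grids, from the root systems $D_4$ and $F_4$. Many others followed: the Klein configuration \cite{PSS}, the $H_4$ configuration \cite{WZ}, and non-grids of every type $(a,b)$ with $4\leq a\leq b$ \cite{P1}.

No such examples turned up in higher dimension. Their absence was already noted in the introduction of \cite{CM}, and the monograph \cite{P1} lists the existence of non-degenerate geproci sets in $\pp^n$, $n\geq 4$, as a major open question. Recently it was shown in \cite{P2} that in every positive characteristic there are infinitely many of them, for every $n$. In characteristic $0$ some special cases have been excluded, such as type $(2,2,2)$ in $\pp^4$ (\cite{P1}; see \cite[Section 3.5]{F}), and the general problem is recorded as open in \cite{P2} and \cite{F}. Our main result answers it.

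\begin{theorem}\label{main}
Let $\kk$ be an algebraically closed field of characteristic $0$ and let $n\geq 4$. A finite set $Z\subset\pp^n_\kk$ is geproci if and only if it lies in a hyperplane and is a complete intersection in that hyperplane.
\end{theorem}

By the examples just mentioned, neither hypothesis can be dropped. The same question has been asked for varieties of positive dimension and codimension greater than $3$ (see \cite{P1}, \cite{HMN}). Corollary \ref{varieties} shows that there are no non-degenerate examples in that setting either.

Here is the idea of the proof. If the projection of $Z=\{z_1,\dots,z_N\}$ from a point $p$ is a complete intersection, then it satisfies a Cayley--Bacharach relation whose coefficients $c_1,\dots,c_N$ are rational functions of $p$. Move $p$ in a fixed direction and let $V$ be the variance of the $N$ logarithmic derivatives of the $c_i$. When $Z$ is non-degenerate the ratios $c_i/c_j$ are not all constant. Then $V$ has a double pole, because its leading coefficient along a suitable hypersurface is a multiple of a sum of squares of integers (Proposition \ref{pole}). On the other hand, $V$ can be computed in the Koszul homology of the projected set. Each logarithmic derivative becomes a Koszul cycle once it is multiplied by the differentials of \emph{two} of the defining equations (Proposition \ref{boundary}). With four or more equations we can multiply two such cycles, and we find $V=0$. With three equations, that is in $\pp^4$, we find $V=0$ unless the three degrees coincide. In that last case we prove that the equations come from line complexes, and this limits $V$ to simple poles.

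The ingredients that we borrow are classical. We use the Euler--Jacobi and Cayley--Bacharach theorems \cite{GH}, \cite{EGH}, and the description of Koszul homology due to Tate and Assmus \cite{BH}. Differentiating a family of cones with respect to the vertex is the infinitesimal Bertini principle, which is applied to quadric cones in \cite{CM}; differential arguments of a similar kind occur in the lifting problem \cite{CC}. The proof of Corollary \ref{complexes} is the standard argument that Killing tensors on an affine space are polynomial.

The paper is organized as follows. Section \ref{background} fixes the notation and recalls the facts that we need about complete intersections. In Section \ref{moving} we differentiate with respect to the center of projection. Section \ref{five} proves Theorem \ref{main} for $n\geq 5$, and Section \ref{four} proves it for $n=4$. In Section \ref{further} we treat projections to smaller spaces and varieties of positive dimension.

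\section{Notation and background}\label{background}

The base field $\kk$ is algebraically closed of characteristic $0$. Finite sets, and images under projections, always carry their reduced structure.

\begin{definition}
A finite set $Z\subset\pp^n$, $n\geq 3$, is \emph{geproci} if for a general point $P\in\pp^n$ the homogeneous ideal of the projection $\pi_P(Z)\subset\pp^{n-1}$ is generated by $n-1$ forms.
\end{definition}

If $Z$ lies in a hyperplane $H$, then $\pi_P$ restricts to an isomorphism on $H$. So Theorem \ref{main} amounts to the non-existence of non-degenerate geproci sets for $n\geq 4$. \emph{Until the end of Section \ref{four} we assume that $Z=\{z_1,\dots,z_N\}\subset\pp^n$ is non-degenerate and geproci.}

\subsection{The generic projection}
Choose an affine chart $\kk^n$ containing $Z$. Let $p=(p_1,\dots,p_n)$ be a vector of indeterminates, and set
\[
E=\kk(p_1,\dots,p_n),\qquad R=E[x_1,\dots,x_n],\qquad q_i=z_i-p\in E^n .
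\]
The points $[q_i]\in\pp^{n-1}_E$ form the projection of $Z$ from the generic point. Let $I\subset R$ be their homogeneous ideal. By generic flatness, $I$ has the same graded Betti numbers as the ideal of $\pi_P(Z)$ for general $P$. Hence
\[
I=(F_1,\dots,F_r),\qquad r=n-1,\qquad \deg F_j=a_j .
\]
The differences $z_i-z_j$ span $\kk^n$, so $I$ contains no linear form and every $a_j\geq 2$. We set
\[
\sigma=a_1+\dots+a_r,\qquad s=\sigma-n\geq 1 .
\]

We write $\partial_u=\partial/\partial x_u$ and $\nabla_u=\partial/\partial p_u$; the latter acts on the coefficients of a polynomial in $R$. Let $\fa\subset R$ be the ideal generated by all the partial derivatives $\partial_uF_j$. By Euler's formula $I\subset \fa$, and so $\partial_uF\in\fa$ for every $F\in I$.

\subsection{Differential forms}
Let $\Omega$ be the exterior algebra over $R$ on $dx_1,\dots,dx_n$. We grade it by \emph{weight}, giving weight $1$ to each $x_u$ and to each $dx_u$. The operators $\partial_u$ and $\nabla_u$ act on the coefficients of a differential form. Let $d$ be the ($E$-linear) exterior derivative, let $\iota_u$ be the contraction with $\partial/\partial x_u$, and let $\iota=\sum_u x_u\iota_u$. Then $d$, $\iota$ and $\nabla_u$ preserve the weight, while $\iota_u$ and $\partial_u$ lower it by $1$. On forms of weight $k$ we have
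\begin{equation}\label{cartan}
d\iota+\iota d=k,\qquad d\iota_u+\iota_ud=\partial_u,\qquad \iota\iota_u=-\iota_u\iota,\qquad \partial_u\iota=\iota\partial_u+\iota_u .
\end{equation}
In particular, if $\alpha$ has weight $k>0$ and $\iota\alpha=0$, then $\alpha=\iota(d\alpha/k)$. Note also that $\iota\,\partial_udF=(a-1)\partial_uF$ for $F\in[R]_a$. We put $\vol=dx_1\wedge\dots\wedge dx_n$ and identify the $n$-form $g\vol$ with $g$. Thus $n$-forms of weight $\sigma$ correspond to polynomials of degree~$s$. We write $\alpha\equiv\beta$ if $\alpha-\beta\in\fa\,\Omega$.

By a \emph{function on $Z$} we mean an element $g=(g_i)$ of $E^N$, and by a \emph{form on $Z$} an $N$-tuple of alternating forms on $E^n$. An element of $\Omega$ defines a form on $Z$ by evaluation at the vectors $q_1,\dots,q_N$. We write
\[
\alpha\doteq\beta
\]
if $\alpha$ and $\beta$ define the same form on $Z$. It is important that this notation is used also when the weights are different. Wedge products, $\iota$ and $\iota_u$ are computed pointwise, so they make sense for forms on $Z$ and they respect $\doteq$. This is not true of $d$. However, if $\alpha,\beta\in\Omega$ have the \emph{same} weight, then $\alpha\doteq\beta$ means that $\alpha-\beta\in I\Omega$, and so
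\begin{equation}\label{sameweight}
\alpha\doteq\beta\quad\Longrightarrow\quad d\alpha\equiv d\beta \qquad\text{(for $\alpha,\beta$ of the same weight).}
\end{equation}
We say that $\alpha$ is a \emph{cycle} if $\iota\alpha\doteq 0$. For instance, $\omega_j=dF_j$ is a cycle of weight $a_j$. If $\alpha$ is a cycle, then $\iota\beta\wedge\alpha\doteq\iota(\beta\wedge\alpha)$ for every $\beta$.

The complex $(\Omega/I\Omega,\iota)$ is the Koszul complex of $R/I$ on $x_1,\dots,x_n$. Its first homology is $I/(x_1,\dots,x_n)I$, with basis the classes of the $\omega_j$. Hence the theorem of Tate and Assmus \cite[Theorem 2.3.11]{BH} takes the following form. For $T\subset\{1,\dots,r\}$ let $\omega_T$ be the wedge product of the $\omega_j$ with $j\in T$.

\begin{proposition}\label{koszul}
The homology of $(\Omega/I\Omega,\iota)$ is the exterior algebra over $E$ on the classes of $\omega_1,\dots,\omega_r$. In particular, if an $m$-form $\alpha\in\Omega$ of weight $k$ is a cycle, then
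\[
\alpha\doteq\sum_T b_T\,\omega_T+\iota\beta ,
\]
where $b_T\in E$, the form $\beta\in\Omega$ has weight $k$, and $T$ runs over the subsets of cardinality $m$ with $\sum_{j\in T}a_j=k$.
\end{proposition}

\subsection{The Cayley--Bacharach relation}
Since $q_i\neq0$, every $r$-form on $Z$ which is a cycle equals $\iota(g\vol)$ for a unique function $g$ on $Z$. In particular
\[
\omega_1\wedge\dots\wedge\omega_r\doteq \iota(J\vol)
\]
for a function $J=(J_i)$, and $J_i\neq 0$ because the complete intersection is reduced. Put
\[
c_i=1/J_i,\qquad \varphi(g)=\sum_{i=1}^N c_i\,g_i\quad\text{for } g\in E^N .
\]
We apply $\varphi$ to polynomials and to $n$-forms through their values at the $q_i$.

\begin{proposition}\label{CB}
Let $k\in\mathbb Z$ and let $g$ be a function on $Z$. There is an $f\in[R]_k$ with $g\doteq f$ if and only if $\varphi(gh)=0$ for all $h\in[R]_{s-k}$. In particular $\varphi([R]_s)=0$.
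\end{proposition}

\begin{proof}
This is classical, and we only explain how it matches the usual statements. For $f\in[R]_s$ the quotient $f(q_i)/J_i$ does not change if $q_i$ is rescaled. In an affine chart of $\pp^{n-1}_E$, the function $J$ becomes the Jacobian determinant of the $F_j$, up to sign. So $\varphi([R]_s)=0$ is the Euler--Jacobi formula \cite[Chapter 5, Section 2]{GH}. Thus the images of $[R]_k$ and $[R]_{s-k}$ in $E^N$ are orthogonal for the non-degenerate pairing $\varphi(gh)$. Their dimensions add up to $N$, by the symmetry of the $h$-vector of a complete intersection (see \cite{EGH}).
\end{proof}

\begin{definition}
If $\alpha=\iota(g\vol)$ is an $r$-form on $Z$ which is a cycle, its \emph{trace} is $\tr\alpha=\varphi(g)$.
\end{definition}

From the definition and Proposition \ref{CB} we get two rules that will be used constantly:
\begin{equation}\label{trace}
\begin{aligned}
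&\tr(g\,\omega_1\wedge\dots\wedge\omega_r)=\textstyle\sum_i g_i &&\text{for every function $g$ on $Z$},\\
&\tr(\iota\theta)=0 &&\text{for every $n$-form $\theta\in\Omega$ of weight $\sigma$}.
\end{aligned}
\end{equation}

\section{Moving the center of projection}\label{moving}

So far we have used only that the $[q_i]$ form a complete intersection. Now we use that the points $z_i=q_i+p$ do not depend on $p$. By the chain rule, for every $\alpha\in\Omega$ we have
\begin{equation}\label{chain}
\nabla_u\bigl(\alpha(q_i)\bigr)=(\nabla_u\alpha-\partial_u\alpha)(q_i).
\end{equation}

\begin{definition}
For $1\leq u,v\leq n$ define a function $\gamma_u$ on $Z$ and an element $V_{uv}\in E$ by
\[
\gamma_{u,i}=\frac{\nabla_uc_i}{c_i}-\frac1N\sum_{j=1}^N\frac{\nabla_uc_j}{c_j},
\qquad
V_{uv}=\sum_{i=1}^N\gamma_{u,i}\,\gamma_{v,i}.
\]
\end{definition}

Clearly $\sum_i\gamma_{u,i}=0$ and $V_{uv}=V_{vu}$. Multiplying all the $c_i$ by the same element of $E$ does not change $\gamma_u$.

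\begin{lemma}\label{first}
Let $F\in[I]_a$ and $1\leq u\leq n$.
\begin{itemize}
\item[(a)] $\partial_uF\doteq\nabla_uF$. Hence there is a $1$-form $B(F)$ of weight $a+1$ with $B(F)\doteq dF$, for instance $\sum_v\nabla_vF\,dx_v$.
\item[(b)] $\varphi([\fa]_{s-1})=0$.
\item[(c)] $\varphi(\gamma_uf)=\varphi(\partial_uf)$ for every $f\in[R]_s$.
\item[(d)] There is a $1$-form $\xi_u(F)$ of weight $a$ with $\xi_u(F)\doteq\gamma_u\,dF-\partial_udF$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply (\ref{chain}) to the identity $F(q_i)=0$.

For (b), let $h\in[R]_{s-a_j}$. Then $h\,\partial_uF_j\doteq h\,\nabla_uF_j$, and the right-hand side has degree $s$, so $\varphi$ vanishes on it.

For (c), differentiate the identity $\sum_ic_if(q_i)=0$. This gives
\[
\sum_i(\nabla_uc_i)f(q_i)+\varphi(\nabla_uf)-\varphi(\partial_uf)=0 .
\]
The middle term vanishes because $\nabla_uf\in[R]_s$. The first term equals $\varphi(\gamma_uf)$ because $\varphi(f)=0$.

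For (d), let $h\in[R]_{s-a+1}$. By (c) and (b),
\[
\varphi(\gamma_u\,h\,\partial_vF)=\varphi(\partial_uh\,\partial_vF)+\varphi(h\,\partial_u\partial_vF)=\varphi(h\,\partial_u\partial_vF).
\]
By Proposition \ref{CB}, the function $\gamma_u\partial_vF-\partial_u\partial_vF$ is therefore given by a polynomial of degree $a-1$. We take this polynomial as the coefficient of $dx_v$ in $\xi_u(F)$.
\end{proof}

We write $B_j$ for $B(F_j)$. Until Section \ref{equal} it does not matter which forms $B_j$ as in part (a) are chosen.

The next proposition is the source of all our contradictions. For an irreducible polynomial $f\in\kk[p]$, let $\ord_f$ be the corresponding valuation of $E$.

\begin{proposition}\label{pole}
There are an index $u$ and an irreducible polynomial $f\in\kk[p]$ such that $\ord_fV_{uu}=-2$. In particular $V_{uu}\neq0$.
\end{proposition}

\begin{proof}
Put $g_i=c_i^N/(c_1\cdots c_N)$, so that $\gamma_{u,i}=\nabla_ug_i/(Ng_i)$.

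Suppose that all the $g_i$ are constant. Then $\gamma_u=0$, and Lemma \ref{first} (c) shows that $\varphi$ vanishes on $\partial_u[R]_s=[R]_{s-1}$. By Proposition \ref{CB} there is a linear form $L\in R$ with $L(q_i)=1$ for all $i$. Then $L$ is non-zero and vanishes on all the differences $z_i-z_j$. This is impossible, since $Z$ is non-degenerate.

So there is an irreducible $f$ such that the integers $m_i=\ord_fg_i$ are not all zero. Choose $u$ with $\nabla_uf\neq0$; then $f$ does not divide $\nabla_uf$. We have
\[
V_{uu}=\frac{m_1^2+\dots+m_N^2}{N^2}\left(\frac{\nabla_uf}{f}\right)^2+(\text{terms with }\ord_f\geq-1),
\]
and the positive integer $m_1^2+\dots+m_N^2$ is non-zero in $\kk$.
\end{proof}

\begin{example}
Let $Z$ consist of four points spanning $\pp^3$, so $a_1=a_2=2$ and $s=1$. The relation $\sum c_i(z_i-p)=0$ says that the $c_i$ are proportional to the barycentric coordinates of $p$. In general coordinates, $V_{uu}$ has a double pole along each face of the tetrahedron.
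\end{example}

The function $\gamma_u$ need not be given by a polynomial of degree $0$. The key fact is that it behaves like one after multiplication by two of the $\omega_j$. For $j\neq k$ put
\begin{equation}\label{Y}
Y^{jk}_u=\xi_u(F_j)\wedge\omega_k+\partial_u\omega_j\wedge B_k .
\end{equation}
Both summands have weight $a_j+a_k$.

\begin{proposition}\label{boundary}
For $j\neq k$ there is a $3$-form $y^{jk}_u\in\Omega$ of weight $a_j+a_k$ such that
\[
\gamma_u\,\omega_j\wedge\omega_k\doteq Y^{jk}_u\doteq\iota\,y^{jk}_u .
\]
\end{proposition}

\begin{proof}
The first equality follows from Lemma \ref{first} (a) and (d). It shows that $Y^{jk}_u$ is a cycle. By Proposition \ref{koszul},
\[
\gamma_u\,\omega_j\wedge\omega_k\doteq\sum_Tb_T\,\omega_T+\iota y,
\]
where $|T|=2$, and $y$ and the $\omega_T$ have weight $a_j+a_k$. Fix one such $T$, let $T'$ be its complement in $\{1,\dots,r\}$, multiply by $\omega_{T'}$ and take traces. On the left we get $\pm\sum_i\gamma_{u,i}=0$ if $T=\{j,k\}$, and otherwise we get $0$ because a factor is repeated. On the right we get $\pm Nb_T$ by (\ref{trace}), since $y\wedge\omega_{T'}$ has weight $\sigma$. Hence every $b_T$ is zero.
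\end{proof}

\section{The case $n\geq5$}\label{five}

\begin{theorem}\label{thm five}
For $n\geq5$ there are no non-degenerate geproci sets in $\pp^n$.
\end{theorem}

\begin{proof}
Here $r\geq4$. By Proposition \ref{boundary}, for every $u$,
\begin{align*}
\gamma_u^2\,\omega_1\wedge\dots\wedge\omega_r
&\doteq \iota\,y^{12}_u\wedge Y^{34}_u\wedge\omega_5\wedge\dots\wedge\omega_r\\
&\doteq \iota\bigl(y^{12}_u\wedge Y^{34}_u\wedge\omega_5\wedge\dots\wedge\omega_r\bigr).
\end{align*}
The $n$-form in parentheses has weight $\sigma$. Taking traces and using (\ref{trace}), we get $V_{uu}=0$ for every $u$. This contradicts Proposition \ref{pole}.
\end{proof}

\section{The case $n=4$}\label{four}

Throughout this section $n=4$ and $r=3$. There are no longer two disjoint pairs of equations, but we can still compute $V_{uv}$. Recall from Lemma \ref{first} (b) that $\varphi$ takes the same value on two $4$-forms of weight $\sigma-1$ which are congruent modulo $\fa$.

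\begin{proposition}\label{formula}
Let $(j,k,l)$ be a permutation of $(1,2,3)$, of sign $\epsilon$. Then
\[
\epsilon\,V_{uv}=\varphi\bigl(y^{jk}_u\wedge\partial_v\omega_l\bigr)
=-\frac{1}{a_j+a_k}\,\varphi\bigl(\partial_u\omega_j\wedge dB_k\wedge\partial_v\omega_l\bigr).
\]
\end{proposition}

\begin{proof}
Write $y=y^{jk}_u$. We have $\gamma_u\gamma_v\,\omega_j\wedge\omega_k\wedge\omega_l\doteq\gamma_v\,\iota(y\wedge\omega_l)$, and $y\wedge\omega_l$ has weight $\sigma$. Take traces and apply parts (c) and (b) of Lemma \ref{first}:
\[
\epsilon\,V_{uv}=\varphi(\gamma_v\,y\wedge\omega_l)=\varphi\bigl(\partial_v(y\wedge\omega_l)\bigr)=\varphi(y\wedge\partial_v\omega_l).
\]

Next apply (\ref{sameweight}) to $\iota y\doteq Y^{jk}_u$. By (\ref{cartan}) and (\ref{Y}) we obtain
\[
(a_j+a_k)\,y-\iota\,dy\equiv dY^{jk}_u\equiv-\partial_u\omega_j\wedge dB_k .
\]
Multiply this by $\partial_v\omega_l$. The $5$-form $dy\wedge\partial_v\omega_l$ is zero, and applying $\iota$ to it gives
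\[
\iota\,dy\wedge\partial_v\omega_l=-(a_l-1)\,\partial_vF_l\;dy\equiv0 .
\]
The second equality follows.
\end{proof}

\begin{corollary}\label{degrees}
We have $a_1=a_2=a_3$.
\end{corollary}

\begin{proof}
Take $u=v$ with $V_{uu}\neq0$, as in Proposition \ref{pole}. Exchanging $j$ and $l$ in Proposition \ref{formula} changes the sign of $\epsilon$ and also the sign of $\partial_u\omega_j\wedge dB_k\wedge\partial_u\omega_l$. Hence $(a_j+a_k)V_{uu}=(a_l+a_k)V_{uu}$, and $a_j=a_l$.
\end{proof}

\subsection{The case of three equal degrees}\label{equal}

From now on $a_1=a_2=a_3=a\geq2$, so $\sigma=3a$. Put $W=[I]_a$. Any basis of this $3$-dimensional $E$-vector space can serve as $F_1,F_2,F_3$. A change of basis multiplies all the $c_i$ by the same factor, so it does not affect $\gamma_u$ or $V_{uv}$. We want a basis for which the poles of the $c_i$ can be controlled.

Consider the operator
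\[
\delta=\sum_v x_v\nabla_v ,
\]
which moves the center of projection along the line of direction $x$. A polynomial in $p$ and $x$ killed by $\delta$ depends only on that line and on the vector $x$; when it is homogeneous in $x$ it defines a line complex. We will show that $W$ has a basis of such polynomials.

Let $F\in W$. By Lemma \ref{first} (a), $\delta F\doteq aF\doteq0$, so $\delta F\in[I]_{a+1}$. The syzygies of $I$ start in degree $2a>a+1$. Hence there are unique elements $D_vF\in W$ with
\[
\delta F=\sum_vx_v\,D_vF .
\]
By uniqueness, $D_v(gF)=gD_vF+(\nabla_vg)F$ for $g\in E$, so $D$ is a connection on $W$. We now make a specific choice in Lemma \ref{first} (a), namely
\[
B(F)=\sum_v(\nabla_vF-D_vF)\,dx_v,\qquad\text{and we put}\qquad \beta(F)=\frac{dB(F)}{a+1}.
\]
Both forms have weight $a+1$ and depend $E$-linearly on $F$. Moreover $\iota B(F)=0$, and so $B(F)=\iota\beta(F)$. Finally put
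\[
G_u(F)=\partial_udF+(a-1)\,\iota_u\beta(F).
\]
The two summands have different weights. Their sum is a cycle, because
$\iota G_u(F)=(a-1)(\partial_uF-\iota_uB(F))\doteq0$.

\begin{lemma}\label{scalar}
For each $u$ there is a $\lambda_u\in E$ with the following property. For every $F\in W$ there is a $2$-form $\psi_u(F)$ of weight $a$ such that
\[
G_u(F)\doteq(\gamma_u+\lambda_u)\,dF+\iota\,\psi_u(F).
\]
\end{lemma}

\begin{proof}
Write $B,\beta,G$ for $B(F),\beta(F),G_u(F)$. The $1$-form $\zeta=(a-1)\iota_u\beta-\xi_u(F)$ has weight $a$, and $\zeta\doteq G-\gamma_udF$. So $\zeta$ is a cycle, and $M(F)=\iota\zeta/a$ belongs to $W$. Since $[I]_{a-1}=0$, the form $\xi_u(F)$ is unique, and therefore $M:W\to W$ is $E$-linear. The form $\zeta-dM(F)$ is killed by $\iota$, so it equals $\iota\psi$ for some $\psi$ of weight $a$. Thus
\[
G\doteq\gamma_u\,dF+dM(F)+\iota\psi ,
\]
and it remains to show that $M$ is a scalar.

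Multiplying by $dF$ gives $G\wedge dF\doteq dM(F)\wedge dF+\iota(\psi\wedge dF)$. On the other hand,
\begin{align*}
G\wedge dF&\doteq\partial_udF\wedge B+(a-1)\,\iota_u\beta\wedge dF\\
&=(a-1)\,\iota_u(\beta\wedge dF)-\iota(\partial_udF\wedge\beta).
\end{align*}
The $3$-form $\beta\wedge dF$ is a cycle, since $B\wedge dF\doteq0$, and its weight is $2a+1\neq3a$. By Proposition \ref{koszul}, $\beta\wedge dF\doteq\iota\theta$ for some $\theta$ of weight $2a+1$. Then $\iota_u(\beta\wedge dF)\doteq-\iota\,\iota_u\theta$. Comparing the two expressions for $G\wedge dF$, we see that $dM(F)\wedge dF$ is a boundary in $\Omega/I\Omega$. By Proposition \ref{koszul} again, $M(F)\wedge F=0$ in $\bigwedge^2W$. This holds for every $F\in W$, so $M$ is a scalar.
\end{proof}

\begin{proposition}\label{flat}
The connection $D$ is flat, that is, $D_uD_v=D_vD_u$ for all $u,v$.
\end{proposition}

\begin{proof}
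Fix $u,v$. The commutator $\mathcal R=D_uD_v-D_vD_u$ is an $E$-linear endomorphism of $W$. Let $F_1,F_2,F_3$ be an arbitrary basis, and let $\rho$ be the coefficient of $F_1$ in $\mathcal RF_1$. Since the basis is arbitrary, it is enough to prove that $\rho=0$. We will express $\rho$ as a trace, and then compute this trace using Proposition \ref{formula}. Write $\beta,G_v,\psi_v,\xi_v$ for the forms attached to $F_1$, and put $\eta=\omega_2\wedge\omega_3$.

\medskip

\noindent\underline{Step 1}. \emph{Second derivatives.} The $1$-form $C_v=\nabla_vB_1-B(D_vF_1)$ has weight $a+1$. From the definition of $B$ we get
\begin{equation}\label{curv}
\iota C_v=0,\qquad \iota_uC_v-\iota_vC_u=\mathcal RF_1 .
\end{equation}
Applying (\ref{chain}) to $B_1\doteq\omega_1$ gives $\nabla_vB_1-\partial_vB_1\doteq d\nabla_vF_1-\partial_v\omega_1$. Since $\nabla_vF_1=\iota_vB_1+D_vF_1$ and $dD_vF_1\doteq B(D_vF_1)$, this says
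\[
C_v\doteq\partial_vB_1+d\iota_vB_1-\partial_v\omega_1 .
\]
By (\ref{cartan}) we have $\partial_vB_1=\iota\,\partial_v\beta+\iota_v\beta$ and $d\iota_vB_1=\partial_vB_1-(a+1)\iota_v\beta$. Hence $C_v\doteq2\iota\,\partial_v\beta-G_v$. Now put
\[
\chi_v=\frac{dC_v}{a+1}+\lambda_v\beta,\qquad \tau_v=2\partial_v\beta-\psi_v .
\]
These are $2$-forms of weights $a+1$ and $a$ respectively. By Lemma \ref{scalar},
\begin{equation}\label{chi}
\iota\chi_v=C_v+\lambda_vB_1\doteq\iota\tau_v-\gamma_v\,\omega_1 .
\end{equation}
We use the same notation with $u$ in place of $v$.

\medskip

\noindent\underline{Step 2}. \emph{The curvature as a trace.} Consider the $1$-form
\[
\alpha=\iota_u\chi_v-\iota_v\chi_u+\frac{\lambda_v\partial_u\omega_1-\lambda_u\partial_v\omega_1}{a-1}
=\alpha_0+\frac{\lambda_vG_u-\lambda_uG_v}{a-1},
\]
where $\alpha_0=(\iota_udC_v-\iota_vdC_u)/(a+1)$ has weight $a$. By (\ref{curv}), $\iota\alpha_0=-\mathcal RF_1$. So $\alpha_0$ and $\alpha$ are cycles, and $\alpha_0+d(\mathcal RF_1)/a$ is the image under $\iota$ of a form of weight $a$. By (\ref{trace}) this gives $\tr(\alpha_0\wedge\eta)=-N\rho/a$. By Lemma \ref{scalar} and (\ref{trace}) we also have $\tr(G_u\wedge\eta)=N\lambda_u$, and likewise for $v$. The two terms involving $\lambda_u\lambda_v$ cancel, and we are left with
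\begin{equation}\label{rho}
\tr(\alpha\wedge\eta)=-N\rho/a .
\end{equation}

\medskip

\noindent\underline{Step 3}. \emph{Lowering the weight.} We have $\partial_u\eta=\partial_u\omega_2\wedge\omega_3+\omega_2\wedge\partial_u\omega_3$, so $\iota\,\partial_u\eta\doteq(a-1)\iota_u\eta$. The Leibniz rule for $\iota_u$ and $\iota$ then gives
\begin{equation}\label{parts}
(a-1)\,\iota_u\chi_v\wedge\eta\doteq(a-1)\,\iota_u(\chi_v\wedge\eta)+\iota\chi_v\wedge\partial_u\eta-\iota(\chi_v\wedge\partial_u\eta).
\end{equation}
The $4$-form $\chi_v\wedge\partial_u\eta$ has weight $3a$. We rewrite the other two terms on the right as forms of weight $3a-1$.

The $4$-form $\theta_v=\tau_v\wedge\eta-y^{12}_v\wedge\omega_3$ has weight $3a$, and $\iota\theta_v\doteq\iota(\chi_v\wedge\eta)$ by (\ref{chi}) and Proposition \ref{boundary}. At each $q_i$ the operator $\iota$ is injective on $4$-forms, so
\[
\chi_v\wedge\eta\doteq\theta_v .
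\]
Next, (\ref{chi}) and Lemma \ref{first} (d) give $\iota\chi_v\doteq\iota\tau_v-\xi_v-\partial_v\omega_1$. Using $\omega_j\doteq B_j$ we get
\[
\iota\chi_v\wedge\partial_u\eta\doteq(\iota\tau_v-\xi_v)\wedge\partial_u\eta-\partial_v\omega_1\wedge(\partial_u\omega_2\wedge B_3+B_2\wedge\partial_u\omega_3).
\]
Accordingly, we define a $3$-form of weight $3a-1$ by
\begin{align*}
\Pi_{uv}={}&(a-1)\,\iota_u\theta_v+(\iota\tau_v-\xi_v)\wedge\partial_u\eta+\lambda_v\,\partial_u\omega_1\wedge\eta\\
&-\partial_v\omega_1\wedge(\partial_u\omega_2\wedge B_3+B_2\wedge\partial_u\omega_3),
\end{align*}
and we put $\Pi=\Pi_{uv}-\Pi_{vu}$. By (\ref{parts}) and the definition of $\alpha$,
\[
(a-1)\,\alpha\wedge\eta\doteq\Pi-\iota(\chi_v\wedge\partial_u\eta-\chi_u\wedge\partial_v\eta).
\]
Hence $\Pi$ is a cycle, and $\tr\Pi=(a-1)\tr(\alpha\wedge\eta)$ by (\ref{trace}).

\medskip

\noindent\underline{Step 4}. \emph{The trace of $\Pi$.} The weight of $\Pi$ is not $3a$, so Proposition \ref{koszul} gives $\Pi\doteq\iota\theta$ for a $4$-form $\theta$ of weight $3a-1$. By (\ref{sameweight}) and (\ref{cartan}), $d\Pi\equiv(3a-1)\theta$. Therefore
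\[
\tr\Pi=\varphi(\theta)=\frac{\varphi(d\Pi)}{3a-1}.
\]
We compute $d\Pi_{uv}$ modulo $\fa$. The forms $\eta$ and $\partial_u\eta$ are closed and have coefficients in $\fa$. So the second and third summands of $\Pi_{uv}$ contribute nothing, and $d\iota_u\theta_v=\partial_u\theta_v\equiv-y^{12}_v\wedge\partial_u\omega_3$. Thus
\[
d\Pi_{uv}\equiv-(a-1)\,y^{12}_v\wedge\partial_u\omega_3-\partial_v\omega_1\wedge dB_3\wedge\partial_u\omega_2+\partial_v\omega_1\wedge dB_2\wedge\partial_u\omega_3 .
\]
Proposition \ref{formula} evaluates $\varphi$ on each of these terms:
\[
\varphi(d\Pi_{uv})=-(a-1)V_{uv}-2aV_{uv}-2aV_{uv}.
\]
This is symmetric in $u$ and $v$. Hence $\varphi(d\Pi)=0$, so $\tr(\alpha\wedge\eta)=0$, and $\rho=0$ by (\ref{rho}).
\end{proof}

\begin{corollary}\label{complexes}
The space $W$ has a basis $F_1,F_2,F_3$ with $F_j\in\kk[p,x]$ and $\delta F_j=0$.
\end{corollary}

\begin{proof}
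Start with any basis of $W$. After a translation of $\kk^n$, we may assume that its coefficients and the matrices of the $D_v$ are regular at $p=0$. In characteristic $0$, a flat connection on a free $\kk[[p]]$-module of finite rank has a basis of horizontal sections (see \cite[Proposition 8.9]{K}). So an invertible matrix over $\kk[[p]]$ transforms our basis into $F_1,F_2,F_3\in\kk[[p]][x]$ with $D_vF_j=0$ for all $v$. In particular $\delta F_j=0$.

The operator $\delta$ maps polynomials of bidegree $(k,a)$ in $(p,x)$ to polynomials of bidegree $(k-1,a+1)$. It is the lowering operator of the $\mathfrak{sl}_2$-action whose raising operator is $\sum_vp_v\partial_v$, and bidegree $(k,a)$ has $\mathfrak{sl}_2$-weight $k-a$. So $\delta$ is injective in this bidegree when $k>a$. It follows that each $F_j$ is a polynomial, of degree at most $a$ in $p$. By construction $F_j(p,z_i-p)=0$ for all $i$, so $F_j\in W$. The $F_j$ are linearly independent over the fraction field of $\kk[[p]]$, and hence over~$E$.
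\end{proof}

\begin{theorem}\label{thm four}
There are no non-degenerate geproci sets in $\pp^4$.
\end{theorem}

\begin{proof}
By Corollary \ref{degrees} we are in the case of three equal degrees, and we use the basis of Corollary \ref{complexes}. Then $D_vF_j=0$, so the forms $\omega_j$ and $B_j$ have coefficients in $\kk[p,x]$.

\medskip

\noindent{\it Claim:} $J_i$ is a homogeneous polynomial in the coordinates of $p-z_i$.

\medskip

Indeed, $\sum_ux_u\nabla_u\omega_j=d(\delta F_j)-B_j\doteq-\omega_j$ and $\sum_ux_u\partial_u\omega_j=(a-1)\omega_j$. Since $q_i=z_i-p$, formula (\ref{chain}) gives
\[
\sum_u(p-z_i)_u\,\nabla_u\bigl(\omega_j(q_i)\bigr)=a\,\omega_j(q_i).
\]
So the coefficients of $\omega_j(q_i)$ are homogeneous polynomials of degree $a$ in $p-z_i$. The coefficients of $(\omega_1\wedge\omega_2\wedge\omega_3)(q_i)$ are the four products $\pm J_i\,(p-z_i)_u$, and the factors $(p-z_i)_u$ are pairwise coprime. The claim follows.

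Now let $f\in\kk[p]$ be any irreducible polynomial, say of degree $e$, and put $L=\sum_v(\nabla_vf)\,x_v\in[R]_1$. If $f$ divides $J_i$, then by the claim $f$ is homogeneous in $p-z_i$, and Euler's formula gives $L(q_i)=-ef$. Let $g\in[R]_{s-1}$ have coefficients in $\kk[p]$. Since $\varphi(Lg)=0$ by Proposition \ref{CB}, we can write
\[
\varphi(g)=\sum_{i=1}^N\frac{g(q_i)}{J_i}\left(1+\frac{L(q_i)}{ef}\right).
\]
The summands for which $f$ divides $J_i$ are zero, and each of the others has $\ord_f\geq-1$. Hence $\ord_f\varphi(g)\geq-1$.

By Proposition \ref{formula}, $V_{uu}=\varphi(g)$ for $g=-\frac1{2a}\,\partial_u\omega_1\wedge dB_2\wedge\partial_u\omega_3$, which has coefficients in $\kk[p]$. So $\ord_fV_{uu}\geq-1$ for every $u$ and every $f$. This contradicts Proposition \ref{pole}.
\end{proof}

Theorems \ref{thm five} and \ref{thm four} together prove Theorem \ref{main}.

\section{Further geometric considerations}\label{further}

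Projecting from a larger center does not produce new complete intersections of codimension $3$ or more.

\begin{corollary}
Let $Z\subset\pp^n$ be a non-degenerate finite set and let $3\leq m<n$. Then the projection of $Z$ to $\pp^m$ from a general linear space of dimension $n-m-1$ is not a complete intersection.
\end{corollary}

\begin{proof}
A general projection to $\pp^m$ is a general projection to $\pp^{m+1}$ followed by the projection from a general point. If the final image were a complete intersection, then the image of $Z$ in $\pp^{m+1}$ would be non-degenerate and geproci, contradicting Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{varieties}
Let $X\subset\pp^n$ be a reduced, equidimensional, non-degenerate subscheme of codimension $c\geq4$. Then the projection of $X$ from a general point is not a complete intersection in $\pp^{n-1}$.
\end{corollary}

\begin{proof}
We use induction on $\dim X$, the case $\dim X=0$ being Theorem \ref{main}. Assume that $\dim X>0$ and that the general projection of $X$ is a complete intersection. Let $H$ be a general hyperplane and $P$ a general point of $H$. Then $P$ is general in $\pp^n$, and $\pi_P(H)$ is a general hyperplane of $\pp^{n-1}$. By Bertini's theorem, $X\cap H$ is reduced and equidimensional, and $\pi_P(X\cap H)=\pi_P(X)\cap\pi_P(H)$ is a reduced complete intersection. So the projection property passes to $X\cap H\subset H$. To reach a contradiction with the inductive hypothesis, it is enough to show that $X\cap H$ spans $H$.

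Cutting $X$ with $\dim X-1$ general hyperplanes, we obtain a curve $C\subset\pp^{c+1}$ whose general projection is a complete intersection curve, hence connected. The secant lines of $C$ sweep out a set of dimension at most $3$, so the general projection is finite and injective on $C$, and $C$ is connected too. Every component of $X$ meets $C$, so $X$ is connected. As $X$ is reduced, this gives $H^1(\mathcal I_X)=0$. The exact sequence
\[
0=H^0(\mathcal I_X(1))\rightarrow H^0(\mathcal I_{X\cap H,H}(1))\rightarrow H^1(\mathcal I_X)=0
\]
now shows that $X\cap H$ spans $H$.
\end{proof}

\begin{remark}
Section \ref{moving} applies also in $\pp^3$, where it shows that some $V_{uu}$ is non-zero for every non-degenerate geproci set. There is no conflict, because Proposition \ref{formula} needs a third equation. In characteristic $\ell>0$ the argument breaks down in several places. We divide by $N$ and by integers depending on the degrees, and in Proposition \ref{pole} we need a positive integer to be non-zero in $\kk$. The examples of \cite{P2} consist of $\ell^e$ points on each of several concurrent lines, so for them already $N=0$ in $\kk$.
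\end{remark}

Corollary \ref{varieties} is sharp in every dimension, since a cone over a non-degenerate geproci set of $\pp^3$ has codimension $3$ and its general projection is a complete intersection. These cones are the only examples of codimension $3$ and positive dimension recorded in \cite{HMN}, which leaves the following question.

\begin{question}
Let $X\subset\pp^n$, $n\geq4$, be reduced, equidimensional and non-degenerate of codimension $3$, with a general projection that is a complete intersection. Must $X$ be a cone over a geproci set of $\pp^3$?
\end{question}

\end{document}
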